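\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\cA{\mathcal{A}}
\def\cK{\mathcal{K}}
\def\cbin{c_{\mathrm{bin}}}
\def\one{\mathbf{1}}
\def\be{\mathbf{e}}

\title{Phase transition in tropical group testing with and without delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tropical group testing is a pooling model in which every defective item has a level, and a test returns the smallest level in its pool, possibly after adding a delay to each item. We determine how many non-adaptive tests are needed to recover $K=n^{\theta+o(1)}$ defective items among $n$, together with their levels. For any fixed number of levels, any level proportions and any bound on the delays, the success probability undergoes a phase transition at $c^*K\ln n$ tests, where $c^*$ is the value of an explicit linear program. Below the threshold, every design and every decoder fail with high probability. Above it, recovery is possible in time $O(n\ln^2 n)$. Without delays, the threshold equals $K\ln K/\ln^2 2$ as soon as no level is too frequent. With unrestricted delays, it equals $(6/\pi^2)K\ln K$, which also gives the threshold of small-error cascaded group testing.
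\end{abstract}

\section{Introduction}

\textit{Group testing} is the task of finding a few defective items in a large population by testing pools of items. In the classical binary model, a test only tells whether its pool contains a defective item; see \cite{AJS} for a survey. \textit{Tropical group testing} was introduced by Wang, Gabrys and Vardy \cite{WGV} as a closer model of PCR tests. Each defective item has a \textit{level}, which stands for its cycle threshold value, and a test returns the smallest level in its pool. A sample may also enter a test after a \textit{delay}, which is then added to its level. Tests thus carry more information than in the binary model, but strong items mask weak ones, and the levels have to be recovered as well.

For the binary model, the optimal number of non-adaptive tests with vanishing error probability was found by Coja-Oghlan, Gebhard, Hahn-Klimroth and Loick \cite{CGHL}. The corresponding question for the tropical model has remained open. The constructions of \cite{WGV} and \cite{KW} concern zero-error recovery. The small-error problem was first analysed by Paligadu, Johnson and Aldridge \cite{PJA}, for tests without delays; see also \cite[Section 5.10.2]{AJS}. They showed that the tropical version of the COMP algorithm needs as many tests as the binary one, and obtained a second-order gain for the tropical version of the DD algorithm. Apart from a counting bound, their upper and lower bounds are for Bernoulli designs, and other designs are left for future work.

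A related model is \textit{cascaded group testing} \cite{MKB}, where a test is an ordered list and returns its first defective item. Achievability bounds under the small-error criterion were recently given in \cite{MKJ}. Random orders reduce this problem to coupon collecting, so that $(1+o(1))K\ln K$ tests find $K$ defective items. To our knowledge, the optimal number was not known.

In this paper, we determine the optimal number of non-adaptive tests for tropical group testing, with any fixed number of levels and any bound on the delays. We show that the threshold is the value of a linear program, which selects a mixture of test types. The lower bound holds for all designs and all decoders. The upper bound is attained with a decoder running in nearly linear time.

Two cases have particularly simple answers. Without delays, if no level is too frequent, then $K\ln K/\ln^2 2$ tests are necessary and sufficient: the term $K\log_2(n/K)$ of the binary model disappears. With unrestricted delays, the threshold is $(6/\pi^2)K\ln K$, whatever the levels. The same value is the threshold of cascaded group testing.

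We define the model in Section~\ref{sec:model}, and the quantities attached to a single test in Section~\ref{sec:profiles}. The main theorems are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:nodelay} treats tests without delays, and Section~\ref{sec:cascade} treats unrestricted delays and cascaded tests.

\section{Binary and tropical group testing}\label{sec:model}

We fix an integer $d\geq1$, a real $\theta\in(0,1)$, and positive reals $\alpha_1,\ldots,\alpha_d$ with sum $1$. We write $[d]=\{1,\ldots,d\}$, and $\alpha_S=\sum_{r\in S}\alpha_r$ for $S\subseteq[d]$. There are $n$ items, and item $i$ has a level $x_i\in[d]\cup\{\infty\}$. It is \textit{defective} if $x_i<\infty$. As in \cite{PJA}, the \textit{configuration} $x$ is uniformly random among those having exactly $K_r$ items of level $r$ for each $r\in[d]$. With $K=K_1+\cdots+K_d$, we assume that
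\[
K=n^{\theta+o(1)},\qquad K_r/K\to\alpha_r\qquad\text{as } n\to\infty .
\]
An event holds \textit{w.h.p.}\ if its probability tends to $1$.

A \textit{design} with $m$ tests and maximum delay $D$ is an $m\times n$ matrix with entries $\delta_{ai}\in\{0,\ldots,D\}\cup\{\infty\}$. Test $a$ \textit{contains} item $i$ if $\delta_{ai}<\infty$, and $i$ \textit{contributes} the value $x_i+\delta_{ai}$ to it. The outcome of the test is
\[
y_a=\min_i\,(x_i+\delta_{ai}).
\]
A \textit{decoder} knows the design and the outcomes, and it \textit{succeeds} if it outputs $x$. The binary model is the case $d=1$, $D=0$, and the model of \cite{PJA} is the case $D=0$.

We say that $c_0K\ln n$ is the \textit{threshold} if the following two statements hold. For each $c>c_0$, some design with at most $cK\ln n$ tests has a decoder that succeeds w.h.p. For each $c<c_0$, all designs of that size and all decoders fail w.h.p. The next two results are recalled for comparison only.

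\begin{theorem}[\cite{CGHL}]\label{th:binary}
For $d=1$, $D=0$ and $K\sim n^\theta$, the threshold is $\cbin K\ln n$, where
\[
\cbin=\max\Big\{\frac{\theta}{\ln^2 2},\ \frac{1-\theta}{\ln 2}\Big\}.
\]
\end{theorem}

\begin{theorem}[\cite{PJA}]\label{th:counting}
For $D=0$, the success probability with $m$ tests is at most $(d+1)^m$ divided by the number of configurations. Hence recovery requires $m\geq(1-\theta-o(1))K\ln n/\ln(d+1)$.
\end{theorem}

\section{Test profiles}\label{sec:profiles}

A \textit{profile} is a vector $\nu=(\nu_0,\ldots,\nu_D)$ of non-negative reals. We set $\nu_j=0$ for other indices $j$. The profile $\nu^a$ of a test $a$ is given by
\[
\nu^a_j=\frac Kn\,\#\{i:\delta_{ai}=j\},
\]
which is the expected number of defective items entering the test with delay $j$. For $S\subseteq[d]$ and $t\geq1$, let
\[
\lambda^S_t(\nu)=\sum_{r\in S}\alpha_r\nu_{t-r},\qquad
\Lambda_t(\nu)=\sum_{s=1}^t\lambda^{[d]}_s(\nu).
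\]
Asymptotically, $\lambda_t^S$ is the expected number of items with level in $S$ that contribute $t$, and $\Lambda_t$ is the expected number of items that contribute at most $t$.

Let $h(p)=-p\ln p-(1-p)\ln(1-p)$. For $u>0$, let
\[
\psi(u)=-\ln(1-e^{-u}),\qquad \varphi(u)=e^uh(e^{-u})=u+(e^u-1)\psi(u),
\]
and let $\varphi(0)=0$. We attach to a profile the quantities
\begin{equation}\label{eq:HL}
H_S(\nu)=\sum_{t=1}^{d+D}e^{-\Lambda_t}\,\varphi(\lambda^S_t),\qquad
L(\nu)=\sum_{j:\,\nu_j>0}\nu_j\,\psi(\Lambda_{d+j}).
\end{equation}
In the Poisson limit, $H_S$ is the entropy of the outcome when all items with level in $[d]\setminus S$ are known. The quantity $L$ measures how well the test protects items of the weakest level $d$ from being masked. Indeed, such an item entering with delay $j$ is masked with probability $e^{-\psi(\Lambda_{d+j})}$.

\begin{lemma}\label{lem:basic}
The function $\varphi$ is increasing and strictly concave, with $\varphi'(u)=e^u\psi(u)$ and $\varphi(u)\geq u\ln(1/u)$. Moreover, for every $D$ and every profile $\nu$,
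\[
L(\nu)\leq\frac{\pi^2}{6},\qquad \sum_j\nu_j\,e^{-\Lambda_{d+j}/4}\leq 4 .
\]
\end{lemma}
\begin{proof}
Since $\psi'(u)=-1/(e^u-1)$, we have $\varphi'(u)=e^u\psi(u)=\sum_{k\geq1}e^{-(k-1)u}/k$, which is positive and strictly decreasing. Hence $\varphi(u)\geq u\varphi'(u)\geq u\psi(u)\geq u\ln(1/u)$.

Next, $\Lambda_{d+j}\geq\nu_0+\cdots+\nu_j$. Therefore $\sum_j\nu_jg(\Lambda_{d+j})\leq\int_0^\infty g$ for every positive decreasing function $g$. We apply this to $g=\psi$, whose integral is $\sum_{k\geq1}k^{-2}=\pi^2/6$, and to $g(u)=e^{-u/4}$.
\end{proof}

\section{Phase transition of the success probability}\label{sec:main}

\subsection{Main results}

Fix $D\geq0$. A finite family of profiles $\nu^q$ with weights $c_q>0$ is called \textit{admissible} if
\begin{align}
\sum_q c_q\,H_S(\nu^q)&\geq(1-\theta)\,\alpha_S\qquad\text{for every non-empty }S\subseteq[d],\label{eq:condH}\\
\sum_q c_q\,L(\nu^q)&\geq\theta.\label{eq:condL}
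\end{align}
Let $c^*=c^*(\theta,\alpha,D)$ be the infimum of $\sum_qc_q$ over all admissible families. This is a linear program with $2^d$ constraints and one variable per profile. Its value is finite, and it is at least $6\theta/\pi^2$ by Lemma~\ref{lem:basic}. Our main result is that the threshold is $c^*K\ln n$.

\begin{theorem}[above the threshold]\label{th:upper}
Let $c>c^*$. There is a design with maximum delay $D$ and at most $cK\ln n$ tests, together with a decoder that runs in time $O(n\ln^2n)$ and succeeds w.h.p.
\end{theorem}

\begin{theorem}[below the threshold]\label{th:lower}
Let $c<c^*$. For every design with maximum delay $D$ and at most $cK\ln n$ tests, every decoder fails w.h.p.\footnote{Formally, the maximum success probability over all such designs and decoders tends to $0$. By averaging, this also covers randomized designs and decoders.}
\end{theorem}

Condition~\eqref{eq:condH} says that the tests carry enough information about each set of levels. Condition~\eqref{eq:condL} says that no defective item is masked in all its tests. The two conditions generally favour different profiles, and one mixture has to satisfy both.

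\subsection{Examples}

For $d=1$ and $D=0$, a profile is a single number $\nu$, with $H_{\{1\}}=h(e^{-\nu})$ and $L=\nu\psi(\nu)$. Both are maximal at $\nu=\ln2$, where they equal $\ln2$ and $\ln^22$. Thus $c^*=\cbin$, and we recover Theorem~\ref{th:binary}.

Next, take $D=0$ and $d$ equally frequent levels. With $p=1-e^{-\nu/d}$, we have $H_S=\sum_{r\in S}(1-p)^{r-1}h(p)$, so the constraint for $S=\{d\}$ implies all the others in~\eqref{eq:condH}. For $\theta$ small enough, the profile that maximizes $H_{\{d\}}$ also meets~\eqref{eq:condL}, and therefore
\[
c^*=\frac{1-\theta}{R_d},\qquad R_d=d\,\max_{0\leq p\leq 1}\,(1-p)^{d-1}h(p).
\]
For two levels, $R_2\approx0.855$. A test then yields about $1.23$ bits, against $1$ bit in the binary model and $1.58$ bits in the bound of Theorem~\ref{th:counting}.

\section{Proofs of main results}\label{sec:proofs}

We prove Theorem~\ref{th:lower} in Sections~\ref{sec:light}--\ref{sec:lowerproof}. The necessity of~\eqref{eq:condH} follows by revealing part of the defective items, as in \cite{AS}. The necessity of~\eqref{eq:condL} uses totally disguised items and a correlation inequality, an idea from \cite{Ald} developed in \cite{CGHL,BSP}. We show that such items exist by a direct variance bound, which lets us apply both arguments to the same design.

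We prove Theorem~\ref{th:upper} in Sections~\ref{sec:schedule}--\ref{sec:upperproof}. The use of spatial coupling, followed by an iterative clean-up, comes from \cite{CGHL}; it was recently applied to threshold group testing in \cite{CHKMRS}. With delays, different levels compete for the same outcome values. We handle this by decoding them with suitable time lags, in the spirit of generalized time sharing for multiple-access channels \cite{Rim}. The standard inequalities of Azuma, Chernoff, Efron--Stein and Harris can be found in \cite{BLM}.

\subsection{Reduction to light designs}\label{sec:light}

A design is \textit{light} if each test contains at most $(n/K)\ln^3n$ items and each item is in at most $\ln^5n$ tests.

\begin{lemma}\label{lem:light}
Let $c<c'$. Suppose that designs with at most $cK\ln n$ tests achieve a success probability bounded away from $0$, for infinitely many $n$. Then light designs with at most $c'K\ln n$ tests do so too, for a sequence of instances with the same $d,\theta,\alpha$. The reduction does not increase the delays.
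\end{lemma}
\begin{proof}
Let $M=\lceil(n/K)\ln^2n\rceil$. In each test with more than $M$ items, keep only $M$ items of smallest delays. These include an item of level $1$, except with probability at most $e^{-MK_1/n}=e^{-\Omega(\ln^2n)}$, and in that case the outcome is unchanged. So w.h.p.\ no outcome changes.

The design now has $O(n\ln^3n)$ finite entries. Call an item heavy if it is in more than $\ln^4n$ tests. There are $O(n/\ln n)$ heavy items, and by Markov's inequality at most $K/\sqrt{\ln n}$ of them are defective w.h.p. Give the decoder the levels of the heavy items, and the outcomes of the design from which they have been removed. This can only help, since the previous outcomes can be computed from these data.

We can thus fix levels for the heavy items, with at most $K/\sqrt{\ln n}$ of them finite, so that the conditional success probability stays bounded away from $0$. The remaining $(1-o(1))n$ items carry a uniform configuration with $(1-o(1))K_r$ items of level $r$. For this new instance, the design is light and has the required size.
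\end{proof}

\subsection{The entropy condition}

\begin{lemma}\label{lem:entropy}
Fix $D$, $\varepsilon>0$ and a non-empty $S\subseteq[d]$. Consider a light design with maximum delay $D$ and $m=O(K\ln n)$ tests, such that
\[
\sum_aH_S(\nu^a)\leq(1-\varepsilon)(1-\theta)\,\alpha_SK\ln n .
\]
Then every decoder fails w.h.p.
\end{lemma}
\begin{proof}
Reveal all items with level in $[d]\setminus S$, together with their levels. Given this information, $x$ is uniform on a set of size $N_S$, where
\[
N_S\geq\binom{n-K}{\sum_{r\in S}K_r}\geq\exp\big((1-\theta-o(1))\,\alpha_SK\ln n\big).
\]
Let $g_a$ be the least contribution of a revealed item to test $a$, with $g_a=\infty$ if there is none. For $1\leq t\leq d+D$, call the pair $(a,t)$ \textit{open} if $y_a\geq t$ and $g_a>t$. Fix a small $\gamma>0$, and set
\[
p_{at}=1-e^{-\lambda^S_t(\nu^a)},\qquad \tilde p_{at}=\gamma+(1-2\gamma)p_{at}.
\]
An open pair has cost $-\ln\tilde p_{at}$ if $y_a=t$, and cost $-\ln(1-\tilde p_{at})$ otherwise. Let $Z$ be the total cost of all open pairs.

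Given the revealed items, $Z$ is a function of $y$. Moreover, $e^{-Z}$ is the probability of $y$ in the following experiment: independently for each $a$, scan the values $t\leq d+D$ with $t<g_a$ in increasing order, stop at $t$ with probability $\tilde p_{at}$, and output $g_a$ if no stop occurs. Hence at most $e^z$ vectors $y$ have $Z\leq z$. The decoder succeeds on at most one configuration for each $y$, so
\begin{equation}\label{eq:kraft}
\P(\text{success})\leq\P(Z>z)+e^z/N_S .
\end{equation}

We now estimate $Z$. The levels of the $s\leq(n/K)\ln^3n$ items of a test are drawn without replacement from an urn with $n$ balls of $d+1$ colours. By \cite[Theorem 4]{DF}, drawing them with replacement changes their joint law by at most $2(d+1)s/n=o(1)$ in total variation. Replacing the resulting counts for each level and delay by independent Poisson variables costs a further $s(K/n)^2=o(1)$. Also $K_r/K\to\alpha_r$, and $e^{-(1+o(1))u}=e^{-u}+o(1)$ uniformly in $u\geq0$. Therefore, uniformly in $a$,
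\[
\P\big((a,t)\text{ open}\big)=e^{-\Lambda_t+\lambda_t^S}+o(1),\qquad
\P\big((a,t)\text{ open},\ y_a>t\big)=e^{-\Lambda_t}+o(1),
\]
with $\Lambda_t$ and $\lambda_t^S$ evaluated at $\nu^a$. Costs are at most $\ln(1/\gamma)$. We also have $\tilde p_{at}\geq(1-2\gamma)p_{at}$ and $1-\tilde p_{at}\geq(1-2\gamma)(1-p_{at})$. Since $e^{-\Lambda_t+\lambda^S_t}h(p_{at})=e^{-\Lambda_t}\varphi(\lambda_t^S)$, we obtain
\[
\E Z\leq\sum_aH_S(\nu^a)+(d+D)\,m\ln\frac1{1-2\gamma}+o(m).
\]

Exchanging the levels of two items changes $Z$ by $O(\ln^5n)$. Exposing the positions of the $K$ defective items one at a time thus gives a martingale with $K$ increments of size $O(\ln^5n)$. By Azuma's inequality, $Z\leq\E Z+K$ w.h.p. For $\gamma$ small enough and $z=(1-\varepsilon/2)(1-\theta)\alpha_SK\ln n$, both terms of~\eqref{eq:kraft} tend to $0$.
\end{proof}

\subsection{Hidden items}

Say that an item $i$ of a test $a$ is \textit{masked} in $a$ if another item contributes at most $d+\delta_{ai}$ to $a$. An item is \textit{hidden} if it has level $d$ and is masked in all its tests. Making a hidden item non-defective changes no outcome. In the next lemma, the maximum delay may depend on $n$ in an arbitrary way.

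\begin{lemma}\label{lem:hidden}
Fix $\varepsilon>0$. Consider a light design with $m=O(K\ln n)$ tests, such that
\[
\sum_aL(\nu^a)\leq(1-\varepsilon)\,\theta K\ln n .
\]
Then every decoder fails w.h.p.
\end{lemma}
\begin{proof}
We first show that a hidden item exists w.h.p. Fix $\gamma\in(0,1/4)$ such that $16\gamma m\leq\varepsilon\theta K\ln n/4$ for large $n$. Let $x'$ be a configuration in which each item independently has level $r$ with probability $p_r=(1-\gamma)\alpha_rK/n$, for $r\in[d]$. W.h.p.\ $x'$ has at most $K_r$ items of level $r$ for every $r$, and then $x$ can be generated by adding the missing defective items at random. Hidden items remain hidden under this operation. So it suffices to show that the number $X$ of hidden items in $x'$ is positive w.h.p.

\smallskip\noindent\textit{Expectation.}
Call $i$ exposed if, in some test $a$ containing it, fewer than $\ln n$ items have delay at most $\delta_{ai}$. Each test exposes at most $\ln n$ items, so the number $n_0$ of unexposed items is $(1-o(1))n$.

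Let $i$ be unexposed, let $a$ contain $i$, and put $u=\Lambda_{d+\delta_{ai}}(\nu^a)$. Then $u\geq(K/n)\ln n$, while $i$ itself accounts for $K/n$ in $u$. For large $n$, the probability that $i$ is not masked in $a$ is therefore at most
\[
e^{-(1-\gamma)(u-K/n)}\leq e^{-(1-2\gamma)u}.
\]
Using $\psi'(s)=-1/(e^s-1)$ and $s/(e^s-1)\leq e^{-s/2}$, we get
\[
-\ln\P(i\text{ is masked in }a)\leq\psi\big((1-2\gamma)u\big)\leq\psi(u)+\frac{2\gamma u}{e^{u/2}-1}\leq\psi(u)+4\gamma e^{-u/4}.
\]
By Lemma~\ref{lem:basic}, the sum of this bound over the items of $a$ is at most $(n/K)(L(\nu^a)+16\gamma)$.

The masking events for $i$ are decreasing in the independent variables $x'_{i'}$, $i'\neq i$. By Harris' inequality, the probability that $i$ is hidden is at least $p_d$ times the product of their probabilities. Jensen's inequality over the unexposed items now gives
\[
\E X\geq p_d\,n_0\exp\Big(-\frac{n}{n_0K}\sum_a\big(L(\nu^a)+16\gamma\big)\Big)\geq n^{3\varepsilon\theta/4-o(1)}.
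\]

\noindent\textit{Variance.}
Let $X_j$ be the number of hidden items after item $j$ is made non-defective. It does not depend on $x'_j$, so the Efron--Stein inequality gives $\mathrm{Var}\,X\leq\E\sum_j(X-X_j)^2$. Note that $X_j\leq X$. A hidden item stops being hidden only if $j$ is the item itself, or the only item masking it in one of its tests. Hence
\[
\sum_j(X-X_j)\leq(1+\ln^5n)\,X .
\]
By Chernoff's bound, every test contains at most $6\ln^3n$ defective items, except on an event of probability $e^{-\Omega(\ln^3n)}$. Outside this event, $X-X_j\leq1+6\ln^8n$ for all $j$, because the items affected by $j$ are $j$ and defective items sharing a test with it. On this event, we use $\sum_j(X-X_j)^2\leq n^3$. Thus $\mathrm{Var}\,X\leq O(\ln^{13}n)\,\E X+o(1)$, and Chebyshev's inequality gives $X>0$ w.h.p.

\smallskip\noindent\textit{Conclusion.}
Let $\mathcal G$ be the set of configurations that have a hidden item and on which the decoder succeeds. They have pairwise distinct outcome vectors. Removing one hidden item from each of them preserves the outcomes, so it maps $\mathcal G$ injectively to the configurations with counts $K_1,\ldots,K_{d-1},K_d-1$. Comparing the two multinomial coefficients gives $\P(x\in\mathcal G)\leq K_d/(n-K+1)=o(1)$.
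\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}\label{sec:lowerproof}

By Lemma~\ref{lem:light}, we may assume that the design is light, at the price of a slight increase of $c<c^*$. Choose $\varepsilon>0$ with $c/(1-\varepsilon)<c^*$. Give each profile $\nu^a$ the weight $1/((1-\varepsilon)K\ln n)$. The total weight is less than $c^*$, so this family is not admissible. Hence, for each $n$, the hypothesis of Lemma~\ref{lem:hidden} holds, or that of Lemma~\ref{lem:entropy} holds for some $S$. There are finitely many cases, and in each of them the success probability tends to $0$. \hfill$\Box$

\subsection{A decoding schedule}\label{sec:schedule}

We turn to Theorem~\ref{th:upper}. Take an admissible family of non-zero profiles with $\sum_qc_q<c$, and increase its weights slightly to make all constraints strict. By continuity, we may then assume that the profiles have rational entries. Fix $\varepsilon>0$ such that, for all non-empty $S$,
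\begin{equation}\label{eq:slack}
\sum_qc_qH_S(\nu^q)>(1-\theta+5\varepsilon)\,\alpha_S,\qquad \sum_qc_qL(\nu^q)>\theta+2\varepsilon .
\end{equation}
We write $\Lambda^q_t=\Lambda_t(\nu^q)$. From now on, sums over $(q,j)$ run over the pairs with $\nu_j^q>0$.

A vector $f\in[0,1]^d$ will record the fraction of each level that is not yet decoded. Let
\[
u^q_t(f)=\sum_{r}\alpha_r\nu^q_{t-r}f_r,\qquad
\Phi(f)=\sum_qc_q\sum_te^{-\Lambda^q_t}\varphi\big(u^q_t(f)\big).
\]
Then $\Phi$ is continuous and non-decreasing, $\Phi(0)=0$, and $\Phi(\one_S)=\sum_qc_qH_S(\nu^q)$. For $f_r>0$, we put
\[
I_r(f)=\frac1{\alpha_r}\frac{\partial\Phi}{\partial f_r}(f)=\sum_{q,j}c_q\,\nu^q_j\,e^{-\Lambda^q_{r+j}}\,\varphi'\big(u^q_{r+j}(f)\big).
\]
Given an integer $w\geq1$, let $\langle z\rangle=\min\{1,\max\{0,z/w\}\}$, applied coordinatewise to vectors. Given also $\tau\in\mathbb{Z}_{\geq0}^d$, define $f^{r,k}\in[0,1]^d$ by
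\[
f^{r,k}_{r'}=\langle k+\tau_{r'}-\tau_r\rangle .
\]

\begin{lemma}\label{lem:schedule}
There exist $w$ and $\tau$ such that $\frac1w\sum_{k=1}^wI_r(f^{r,k})\geq1-\theta+4\varepsilon$ for every $r\in[d]$.
\end{lemma}
\begin{proof}
Let $\be_r$ be the $r$-th unit vector, and choose $w$ such that $\Phi(\be_r/w)\leq\varepsilon\alpha_r$ for all $r$. Let $b_r=(1-\theta+5\varepsilon)\alpha_r$. By~\eqref{eq:slack}, there is $\kappa>0$ such that $\Phi(\one_S)\geq(1+\kappa)\sum_{r\in S}b_r$ for all $S$. For $\tau\in\mathbb{Z}_{\geq0}^d$, consider the finite sum
\[
\Psi(\tau)=\sum_{s\geq-w}\Phi\big(\langle\tau-s\one\rangle\big).
\]
The term of index $s$ is at least $\Phi(\one_S)$ with $S=\{r:\tau_r-s\geq w\}$. Summing over $s\geq0$ gives $\Psi(\tau)\geq(1+\kappa)\sum_rb_r(\tau_r-w)$. Therefore $\Psi(\tau)-\sum_rb_r\tau_r$ tends to infinity with $\max_r\tau_r$, and it attains its minimum at some $\tau$.

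Increasing $\tau_r$ by $1$ changes only the terms for which $k=\tau_r-s$ lies in $\{0,\ldots,w-1\}$. By minimality,
\[
b_r\leq\Psi(\tau+\be_r)-\Psi(\tau)=\sum_{k=0}^{w-1}\Big(\Phi(f^{r,k}+\be_r/w)-\Phi(f^{r,k})\Big).
\]
Since $\varphi$ is concave with $\varphi(0)=0$, the term $k=0$ is at most $\Phi(\be_r/w)\leq\varepsilon\alpha_r$. For $k\geq1$, concavity bounds the term by $\alpha_rI_r(f^{r,k})/w$. The claim follows, as $I_r\geq0$.
\end{proof}

\subsection{The design and the decoder}\label{sec:design}

Fix $w$ and $\tau$ as in Lemma~\ref{lem:schedule}, and an integer $B$ with $\frac{B+w-1}{B}\sum_qc_q<c$. Write $|\nu|=\sum_j\nu_j$. Choose $N$ such that all the numbers $N\nu^q_j/|\nu^q|$ are integers. For each $q$, fix a map $\sigma_q:\mathbb{Z}/N\mathbb{Z}\to\{0,\ldots,D\}$ that takes each value $j$ exactly $N\nu^q_j/|\nu^q|$ times. None of these choices depends on $n$.

\paragraph{Blocks.}
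Split the items as evenly as possible into \textit{blocks} $1,\ldots,B$, and split each block evenly into $N$ \textit{classes} indexed by $\mathbb{Z}/N\mathbb{Z}$. Add \textit{dummy} blocks $2-w,\ldots,0$ and $B+1,\ldots,B+w-1$. Each class of a dummy block consists of $\lfloor\alpha_rK/(BN)\rfloor$ fictitious items of level $r$, for every $r\in[d]$. The other items are called \textit{real}. For $1\leq v\leq B+w-1$, \textit{window} $v$ is the union of the blocks $v-w+1,\ldots,v$. Each real item lies in exactly $w$ windows.

\paragraph{Tests.}
The tests are arranged in rows, as the counters of a Count-Min sketch \cite{CM}. For each window and each $q$, there are
\[
N\Big\lceil\frac{c_q|\nu^q|\ln n}{wN}\Big\rceil\ \text{ rows of type }q,\ \text{ each made of }\ \Big\lceil\frac{wK}{B|\nu^q|}\Big\rceil\ \text{ tests.}
\]
In each row, every item of the window joins one uniformly random test, and all these choices are independent. In the $\rho$-th row of type $q$, an item of class $g$ has delay $\sigma_q(g+\rho)$. By the choice of $B$, there are at most $cK\ln n$ tests for large $n$.

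Dummy items are not physically tested. The decoder knows their levels, tests and delays, and includes their contributions by taking a minimum. From now on, $y_a$ denotes the outcome after this correction, and dummy items count as defective.

\paragraph{Decoder.}
For a real item $i$, compute
\[
\hat x_i=\max_{a\ni i}\,(y_a-\delta_{ai})\leq x_i ,
\]
which is the COMP estimate of \cite{PJA} extended to delays. For a dummy item, let $\hat x_i$ be its level. An item $i$ with $\hat x_i\in[d]$ is a \textit{candidate}. If it lies in block $\beta$, its \textit{round} is $T(i)=\beta+\tau_{\hat x_i}$. A candidate $i$ is \textit{tight} in a test $a\ni i$ if $\hat x_i+\delta_{ai}=y_a$. Given a set $\cA$ of candidates, we say that $a$ \textit{supports $i$ against $\cA$} if $i$ is tight in $a$ and no item of $\cA\setminus\{i\}$ is.

Let $i$ be a real item of block $\beta$, and let $a$ be its test in a row of type $q$ of window $v$. For $r\in[d]$, define the weight
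\begin{equation}\label{eq:weight}
\omega_{a,i,r}=\psi\big(u^q_{r+\delta_{ai}}(f^{r,k})\big),\qquad k=v-\beta+1\in[w].
\end{equation}
The argument of $\psi$ is at least $\alpha_r\nu^q_{\delta_{ai}}/w>0$, so all weights are bounded by a constant $\bar\omega$. The \textit{score} of a real candidate $i$ against $\cA$ is the sum of $\omega_{a,i,\hat x_i}$ over the tests $a$ that support $i$ against $\cA$.

The decoder maintains a set $\cA$ of accepted candidates, initially empty, and works in two phases. The constant $\eta>0$ is given by Lemma~\ref{lem:private} below.
\begin{enumerate}
\item Go through the rounds $T$ in increasing order. Accept the dummy items of round $T$. Accept each real candidate of round $T$ whose score, against the candidates accepted in earlier rounds, is at least $(1-\theta+2\varepsilon)\ln n$.
\item Repeat the following $\lceil\log_2n\rceil+1$ times. Replace $\cA$ by the set formed by the dummy items and by the real candidates that are supported against $\cA$ by at least $\eta\ln n$ tests.
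\end{enumerate}
The output is $\hat x_i$ for $i\in\cA$, and $\infty$ for the other items. There are $O(1)$ rounds. Each round, and each iteration of Phase~2, takes time $O(n\ln n)$ if we count the tight accepted items in each test. The total time is $O(n\ln^2n)$.

\subsection{Proof of Theorem~\ref{th:upper}}\label{sec:upperproof}

W.h.p., each class of each real block contains $(1+o(1))\alpha_rK/(BN)$ items of level $r$, for every $r$. We fix such a configuration $x$, and take probabilities over the design. The construction then has the following properties, uniformly over real items $i$.
\begin{itemize}
\item[(a)] In each of its $w$ windows, $i$ has delay $j$ in $(1+o(1))\,c_q\nu_j^q\ln n/w$ rows of type $q$.
\item[(b)] Consider the test of $i$ in a row of type $q$, and sort the other defective items in it by block, level $r$ and delay $j$. The resulting counts converge to independent Poisson variables with means $\alpha_r\nu^q_j/w$.
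\item[(c)] Different rows are independent.
\end{itemize}

A test is \textit{private} for a defective item $i$ if it contains $i$ and all other contributions to it are strictly larger than that of $i$.

\begin{lemma}\label{lem:private}
There is $\eta>0$ such that, w.h.p., every real defective item has at least $2\eta\ln n$ private tests. In particular, w.h.p.\ $\hat x_i=x_i$ for all defective items.
\end{lemma}
\begin{proof}
Let $P_i$ be the number of private tests of $i$. By (b), its test in a row of type $q$, entered with delay $j$, is private with probability at least $e^{-\Lambda^q_{d+j}}-o(1)$. By (a) and (c), for fixed $s>0$,
\[
\E\,e^{-sP_i}\leq n^{-L_s+o(1)},\qquad L_s=-\sum_{q,j}c_q\nu^q_j\ln\big(1-(1-e^{-s})e^{-\Lambda^q_{d+j}}\big).
\]
As $s\to\infty$, $L_s$ tends to $\sum_qc_qL(\nu^q)$. By~\eqref{eq:slack}, we can fix $s$ with $L_s\geq\theta+2\varepsilon$. For $\eta=\varepsilon/(2s)$, Markov's inequality gives $\P(P_i<2\eta\ln n)\leq n^{-\theta-\varepsilon+o(1)}$. A union bound over the $K$ defective items concludes the proof.
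\end{proof}

Let $\cK_{<T}$ be the set of defective items $i$, real or dummy, whose block $\beta$ satisfies $\beta+\tau_{x_i}<T$. The next lemma shows that Phase~1 makes few errors when earlier rounds are correct.

\begin{lemma}\label{lem:scores}
W.h.p.\ there is a set $E^*$ of $o(K)$ items such that the following holds for every real candidate $i\notin E^*$. The score of $i$ against $\cK_{<T(i)}$ is at least $(1-\theta+3\varepsilon)\ln n$ if $i$ is defective, and at most $(1-\theta+\varepsilon)\ln n$ otherwise.
\end{lemma}
\begin{proof}
Fix a real item $i$ of block $\beta$ and a level $r$, and put $T=\beta+\tau_r$. Call a test $a\ni i$ \textit{fresh} if $y_a=r+\delta_{ai}$ and no item of $\cK_{<T}$ contributes this value. Let $s_{i,r}$ be the sum of $\omega_{a,i,r}$ over the fresh tests. On the event of Lemma~\ref{lem:private}, the score in the statement equals $s_{i,\hat x_i}$.

Consider the test $a$ of $i$ in a row of type $q$ of window $v$. Write $j=\delta_{ai}$, $t=r+j$, $k=v-\beta+1$ and $u=u^q_t(f^{r,k})$, so that $\omega_{a,i,r}=\psi(u)$. The items of level $r'$ in a block $\beta'$ lie outside $\cK_{<T}$ exactly when $\beta'\geq\beta+\tau_r-\tau_{r'}$. The number of such blocks in window $v$ is $wf^{r,k}_{r'}$. By (b), the number of items other than $i$ that lie outside $\cK_{<T}$ and contribute $t$ is asymptotically Poisson with mean $u$.

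Let $F$ be the event that no item other than $i$ contributes less than $t$, and no item of $\cK_{<T}$ contributes $t$. It is asymptotically independent of that Poisson variable, and
\[
\P(F)=e^{-\Lambda^q_t+u}+o(1).
\]

Suppose that $x_i=r$. Then $a$ is fresh exactly when $F$ holds. By (a), the identity $\varphi'(u)=e^u\psi(u)$ and Lemma~\ref{lem:schedule},
\[
\E\,s_{i,r}=(1+o(1))\,\frac{\ln n}{w}\sum_{k=1}^wI_r(f^{r,k})\geq(1-\theta+4\varepsilon-o(1))\ln n .
\]
By (c), the variance of $s_{i,r}$ is $O(\ln n)$. Hence $s_{i,r}<(1-\theta+3\varepsilon)\ln n$ has probability $O(1/\ln n)$, and the expected number of such defective items is $o(K)$.

Suppose now that $x_i=\infty$. Define $\xi_a$ to be $0$ if $y_a>t$, to be $e^{\psi(u)}=1/(1-e^{-u})$ if $a$ is fresh, and to be $1$ otherwise. If $F$ fails, then $\xi_a=1$. Given $F$, the test is fresh with probability $1-e^{-u}+o(1)$, and otherwise $y_a>t$. Thus $\E\,\xi_a=1+o(1)$. By (c), the product of the $\xi_a$ over the $O(\ln n)$ tests of $i$ has expectation $n^{o(1)}$. This product equals $e^{s_{i,r}}$ when $\hat x_i=r$, so
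\[
\P\big(\hat x_i=r,\ s_{i,r}>(1-\theta+\varepsilon)\ln n\big)\leq n^{-(1-\theta+\varepsilon)+o(1)}.
\]
The expected number of such pairs $(i,r)$ is at most $n^{\theta-\varepsilon+o(1)}=o(K)$. The lemma follows from Markov's inequality.
\end{proof}

It remains to show that errors do not spread. Let $\eta'=\min\{\eta,\varepsilon/\bar\omega\}$. For a set $E$ of real items, let $\Gamma(E)$ be the set of real items $i$ such that at least $\eta'\ln n$ tests of $i$ contain an item of $E\setminus\{i\}$.

\begin{lemma}\label{lem:expansion}
There is $\zeta>0$ such that, w.h.p., $|\Gamma(E)|\leq|E|/2$ for all sets $E$ with $|E|\leq\zeta K$.
\end{lemma}
\begin{proof}
Choose a constant $C$ such that each item is in at most $C\ln n$ tests and each row has at least $K/C$ tests. For a set $U$ of real items, let
\[
\mathrm{col}(U)=\sum_a\max\{|a\cap U|-1,\,0\},
\]
where a test is identified with the set of its items.

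Suppose that $|E|\leq\zeta K$ and $|\Gamma(E)|>|E|/2$, so that $E$ is non-empty. Take $E'\subseteq\Gamma(E)$ of size $\lfloor|E|/2\rfloor+1$, and let $U=E\cup E'$. Then $|U|\leq3|E'|$ and $|U|\leq2\zeta K$. There are at least $\eta'|E'|\ln n$ pairs $(i,a)$ with $i\in a\cap U$ and $|a\cap U|\geq2$. The number of such pairs is at most $2\,\mathrm{col}(U)$, so $\mathrm{col}(U)\geq\eta'|U|\ln n/6$.

Now fix a set $U$ of size $s\leq2\zeta K$, and expose the at most $Cs\ln n$ random choices of its items one at a time. Then $\mathrm{col}(U)$ is the number of choices that hit a test chosen before. Given the past, each choice does so with probability at most $2C\zeta$. For $\zeta$ small enough,
\[
\P\big(\mathrm{col}(U)\geq\eta's\ln n/6\big)\leq2^{Cs\ln n}(2C\zeta)^{\eta's\ln n/6}\leq n^{-2s}.
\]
There are at most $n^s$ sets of size $s$, and $\sum_{s\geq1}n^{-s}=o(1)$.
\end{proof}

We now assume the conclusions of Lemmas~\ref{lem:private}, \ref{lem:scores} and~\ref{lem:expansion}. In particular, every defective item is a candidate with its correct level, and it is tight exactly in the tests whose outcome it attains.

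\smallskip\noindent\textit{Phase 1.}
Let $E_T$ be the symmetric difference between $\cK_{<T}$ and the set of candidates accepted before round $T$. It consists of real items, and it is empty at the first round. Let $i\notin E^*\cup\Gamma(E_T)$ be a real candidate of round $T$. Its computed score differs from its score against $\cK_{<T}$ by less than $\bar\omega\eta'\ln n\leq\varepsilon\ln n$. By Lemma~\ref{lem:scores}, it is accepted if and only if it is defective. Hence
\[
E_{T+1}\subseteq E_T\cup E^*\cup\Gamma(E_T).
\]
By Lemma~\ref{lem:expansion}, $|E_{T+1}|\leq\frac32|E_T|+|E^*|$ as long as $|E_T|\leq\zeta K$. There are $O(1)$ rounds, so Phase~1 ends with $o(K)$ errors.

\smallskip\noindent\textit{Phase 2.}
Let $E$ be the symmetric difference between $\cA$ and the set of defective items before some iteration, and let $i\notin\Gamma(E)$ be a real candidate.

If $i$ is defective, it has at least $2\eta\ln n$ private tests. It is tight in each of them, and no other defective item is. Fewer than $\eta\ln n$ of them contain an item of $E\setminus\{i\}$. All the others support $i$ against $\cA$, so $i$ is accepted.

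If $i$ is not defective, each test in which it is tight has a finite outcome, attained by some defective item $i'$. This item is tight as well. The test can support $i$ only if $i'\notin\cA$, in which case $i'\in E\setminus\{i\}$. So fewer than $\eta\ln n$ tests support $i$, and $i$ is rejected.

The new error set is therefore contained in $\Gamma(E)$. By Lemma~\ref{lem:expansion}, the number of errors is at least halved at each iteration, and it is zero at the end of Phase~2. The decoder thus succeeds w.h.p.\ over $x$ and the random design. By averaging, it also succeeds w.h.p.\ for some fixed design. \hfill$\Box$

\section{Analysis for tests without delays}\label{sec:nodelay}

We specialize to the setting of \cite{PJA}, that is, $D=0$. A profile is then a single number $\nu$, the expected number of defective items in the test. With $A_r=\alpha_1+\cdots+\alpha_r$ and $A_0=0$, formula~\eqref{eq:HL} gives $H_S=\sum_{r\in S}H_{\{r\}}$, where
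\[
H_{\{r\}}(\nu)=e^{-A_r\nu}\varphi(\alpha_r\nu)=e^{-A_{r-1}\nu}\,h(e^{-\alpha_r\nu}).
\]
So $c^*$ is the infimum of $\sum_qc_q$ under the $d+1$ constraints
\[
\sum_qc_q\,e^{-A_{r-1}\nu^q}h(e^{-\alpha_r\nu^q})\geq(1-\theta)\alpha_r\quad(r\in[d]),\qquad
\sum_qc_q\,\nu^q\psi(\nu^q)\geq\theta .
\]
The next result tells exactly when observing levels saves a constant fraction of the tests.

\begin{theorem}\label{th:nodelay}
Let $D=0$. Then $\theta/\ln^22\leq c^*\leq\cbin$. The inequality $c^*<\cbin$ holds if and only if $d\geq2$ and $\theta<\ln2/(1+\ln2)$. Moreover, if
\[
\max_r\alpha_r\leq4^{-(1-\theta)/\theta},
\]
then $c^*=\theta/\ln^22$, so that the threshold is $K\ln K/\ln^22$.
\end{theorem}
\begin{proof}
The lower bound follows from $\nu\psi(\nu)\leq\ln^22$. For the upper bounds, we use the single profile $\nu=\ln2$, for which $L=\ln^22$ and $H_{\{r\}}\geq\frac12\varphi(\alpha_r\ln2)$. This gives
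\[
c^*\leq\max\Big\{\frac\theta{\ln^22},\ \frac{1-\theta}{R}\Big\},\qquad R=\min_r\frac{\varphi(\alpha_r\ln2)}{2\alpha_r}.
\]
Since $\varphi$ is strictly concave, $R\geq\frac12\varphi(\ln2)=\ln2$, with strict inequality when $d\geq2$. Hence $c^*\leq\cbin$, strictly when $d\geq2$ and $\theta/\ln^22<(1-\theta)/\ln2$. The last inequality is equivalent to $\theta<\ln2/(1+\ln2)$. When it fails, $\cbin$ equals the lower bound, and for $d=1$ we have already seen that $c^*=\cbin$.

Finally, $\varphi(u)\geq u\ln(1/u)$ gives $R\geq\frac{\ln2}2\min_r\ln(1/\alpha_r)$. Under the assumption on $\max_r\alpha_r$, this is at least $\frac{1-\theta}\theta\ln^22$. The maximum above is then $\theta/\ln^22$.
\end{proof}

\section{Unrestricted delays and cascaded tests}\label{sec:cascade}

We now allow arbitrary non-negative integer delays, which may depend on $n$.

\begin{theorem}\label{th:cascade}
For all $d$, $\alpha$ and $\theta$, the threshold of tropical group testing with unrestricted delays is
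\[
\frac6{\pi^2}\,K\ln K .
\]
For each $\varepsilon>0$, the value $(6/\pi^2+\varepsilon)K\ln K$ is achieved with delays bounded independently of $n$. The same threshold holds for non-adaptive cascaded group testing with a uniformly random set of $K=n^{\theta+o(1)}$ defective items.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:light} and~\ref{lem:hidden} do not require bounded delays, and $L\leq\pi^2/6$ for every test by Lemma~\ref{lem:basic}. So every decoder fails w.h.p.\ with at most $cK\ln n$ tests, if $c<6\theta/\pi^2$. Recall that $\theta\ln n\sim\ln K$.

For the upper bound, let $J\geq2$, $\gamma=J^{-1/2}$ and $D=d(J-1)$. Take the profile with $\nu_{dj}=\gamma$ for $0\leq j<J$, and all other entries zero. The values $r+dj$, for $r\in[d]$ and $0\leq j<J$, are pairwise distinct. We have $\Lambda_{r+dj}\leq\Lambda_{d+dj}=(j+1)\gamma$. Using $\varphi(\alpha_r\gamma)\geq\alpha_r\gamma\ln(1/\gamma)$, we get
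\[
L(\nu)=\gamma\sum_{j=1}^J\psi(j\gamma),\qquad H_S(\nu)\geq\alpha_S\ln(1/\gamma)\cdot\gamma\sum_{j=1}^Je^{-j\gamma}.
\]
As $J\to\infty$, the two Riemann sums tend to $\pi^2/6$ and $1$. Thus $H_S(\nu)\to\infty$, and for large $J$ this profile with weight $\theta/L(\nu)$ is admissible. The weight tends to $6\theta/\pi^2$, so Theorem~\ref{th:upper} gives the upper bound.

For cascaded testing, take $d=1$. A cascaded test is equivalent to a tropical test in which the delay of an item is its position in the list, so the lower bound applies. Conversely, list the items of a tropical test by increasing delay. The first defective item in this list determines the tropical outcome, so the upper bound applies too.
\end{proof}

\section{Concluding remarks}

We showed that non-adaptive tropical group testing has a sharp threshold over all designs, and that an efficient decoder attains it. Two obstructions determine the threshold: a lack of information about some set of levels, and a weak item masked in all its tests.

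Levels and delays act differently on these obstructions. Without delays, many levels of small frequency remove the first obstruction, but the second stays at $K\ln K/\ln^22\approx2.08\,K\ln K$ tests. Delays lower the second obstruction as well, down to $(6/\pi^2)K\ln K\approx0.61\,K\ln K$ tests and no further. In particular, for cascaded testing, independent random orders use about $1.64$ times the optimal number of tests. The design of Section~\ref{sec:design} does better because it gives every item the same distribution of delays.

Our analysis assumes a fixed number of levels and exact outcomes. Real PCR readings are noisy, and they follow the minimum rule only approximately when two samples have close values. Finding the threshold with noise is an open question. It would also be useful to know how fast $c^*$ approaches $6\theta/\pi^2$ as the maximum delay grows, since only a few dozen cycles are available in practice.

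\end{document}
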